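# Adapted transport duality in continuous time, and stochastic integration without the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kršek and Pammer proved duality and dual attainment for causal, bicausal and multicausal transport with Borel costs over finitely many periods. We prove continuous-time versions. For arbitrary filtrations, the key is an $L^p$ estimate for optimal potentials that does not depend on the number of periods. For filtrations of Brownian type, we obtain a Borel optimizer satisfying the dual constraint at every path. This rests on a result of independent interest: the stochastic integral of an arbitrary predictable process has one measurable version that is valid under all continuous semimartingale laws at once. Previous constructions needed axioms beyond ZFC and gave only universal measurability.

## 1. Introduction

### 1.1 The problem

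Let $(\Omega^r,\mathcal F^r,P^r)$, $r=1,\dots,N$, be standard Borel probability spaces with arbitrary filtrations $\mathcal F^r_t\subset\mathcal F^r$, $t\in[0,1]$. Put $\Omega=\prod_r\Omega^r$ and $\mathcal F_t=\bigotimes_r\mathcal F^r_t$. Fix a partition $\{1,\dots,N\}=I\cup J$ with $I\ne\emptyset$. Let $\Pi$ be the set of couplings $\pi$ of $P^1,\dots,P^N$ such that
$$E_\pi[f\mid\mathcal F_t]=E_{P^i}[f\mid\mathcal F^i_t]\tag{1}$$
for all $i\in I$, all $t$, and all bounded Borel $f$ on $\Omega^i$. The product measure belongs to $\Pi$.

Causal transport is the case $I=\{1\}$, $J=\{2\}$. Bicausal and multicausal transport are the case $J=\emptyset$. Discrete time, with finite or infinite horizon, corresponds to piecewise constant filtrations. Writing $\xi$ for minus the cost, we study
$$V(\xi)=\sup_{\pi\in\Pi}E_\pi\xi .$$

Let $\mathcal M$ be the linear span of the functions
$$f-Ef\qquad\text{and}\qquad \Big(\prod_r h^r(\omega^r)\Big)(f-f_t).$$
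Here $f$ is bounded and Borel on some $\Omega^i$ with $i\in I$, $f_t$ is any bounded version of $E_{P^i}[f\mid\mathcal F_t^i]$, and each $h^r$ is bounded and $\mathcal F^r_t$-measurable. These are elementary stochastic integrals.

Throughout, $g$ denotes a sum $\sum_{j\in J}g^j(\omega^j)$. An *elementary potential* is a function $x+g+M$ with $x\in\mathbb R$, bounded Borel $g^j$, and $M\in\mathcal M$. Its *price* $x+Eg$ is its expectation under every $\pi\in\Pi$.

Elementary potentials do not suffice in continuous time. Consider bicausal transport between two Wiener measures. Let $D$ be the set where $\omega^1-\omega^2$ is nonzero but has zero dyadic quadratic variation. Then $V(1_D)=0$. Given a finite time grid, couple the paths by using independent grid values and identical Brownian bridges. This coupling satisfies (1) at the grid times and is concentrated on $D$. So every elementary potential above $1_D$ has price at least $1$.

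### 1.2 Previous results

**Duality.** In discrete time, duality for semicontinuous costs is due to [BBLZ, EP]. Kršek and Pammer [KP] proved duality and attainment for Borel costs, by an induction over the periods that has no continuous-time counterpart.

In continuous time, absence of a duality gap is known for causal transport with semicontinuous costs [Las, ABZ]. There are also PDE characterizations in Markovian models [BT, BBEZ], and structure and stability results [CL, JL]. For bicausal couplings of Brownian motions, robust superhedging theory [NN, PRT, N15] supplies an optimal integrand, whose integral is defined separately under each coupling. I know of no dual attainment theorem for general filtrations, or for causal transport with general costs.

**Aggregation.** A dual potential should be one function on $\Omega$, whereas stochastic integrals depend on the measure. Bichteler [Bi] and Karandikar [Ka] constructed measure-independent integrals for left limits of càdlàg integrands. Soner, Touzi and Zhang [STZ] treated separable families of measures.

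For general predictable integrands the best result is that of Nutz [N12]. It uses Mokobodzki's medial limits [Me] and yields a universally measurable integral. Medial limits exist under the continuum hypothesis, but their existence is not provable in ZFC [Lar]. They cannot simply be replaced by a Borel rule for identifying limits in probability, since no such rule exists [Bl]. As [KP] remark, extra axioms of this kind appear throughout the non-dominated literature.

### 1.3 Results

We work in ZFC, except in Theorem 1(b).

For $1<p<\infty$, let $\mathcal M^p$ be the set of families $(M^\pi)_{\pi\in\Pi}$ with the following property: a single net in $\mathcal M$, bounded in $\sup_\pi\|\cdot\|_{L^p(\pi)}$, converges weakly to $M^\pi$ in every $L^p(\pi)$. Each $M^\pi$ is then an $L^p(\pi)$-limit of elementary integrals and has mean zero. Moreover, $M^\pi=M^{\pi'}$ $\pi$-a.s. whenever $\pi\ll\pi'$.

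**Theorem 1 (arbitrary filtrations).** *Let $\xi\ge0$ be Borel.*

*(a) Suppose $\xi\le\sum_{i\in I}\ell^i(\omega^i)$, where $\ell^i\ge0$ and $\Lambda=\sum_i\|\ell^i\|_{L^p(P^i)}<\infty$. Then there are $x\ge0$, functions $g^j\ge0$ and $M\in\mathcal M^p$ with*
$$x+Eg=V(\xi),\qquad x+g+M^\pi\ge\xi\quad\pi\text{-a.s. for all }\pi\in\Pi,$$
$$\sum_j\|g^j\|_{L^p(P^j)}+\sup_\pi\|M^\pi\|_{L^p(\pi)}\le C(N,p)\,\Lambda .$$
*In particular, $\pi$ is optimal if and only if $x+g+M^\pi=\xi$ $\pi$-a.s.*

*(b) If medial limits exist, $M$ in (a) can be taken to be one universally measurable function with $x+g+M\ge\xi$ everywhere.*

*(c) Let $\mathcal U$ be the smallest set of pairs that contains (price of $s$, $s$) for every nonnegative elementary potential $s$ and is closed under taking $\liminf$ of sequences in both entries. Without any upper bound on $\xi$,*
$$V(\xi)=\min\{v:(v,u)\in\mathcal U,\ u\ge\xi\text{ everywhere}\}.$$

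Adding integrable marginal functions to $\xi$ reduces signed costs to this setting. Part (c) is a by-product of the proof, and the closure used there follows Vovk [Vo].

For a family $\mathfrak P$ of probabilities on a filtered measurable space $(\Omega,\mathcal F,(\mathcal F_t))$, let $\mathcal N$ consist of the *polar* sets: the sets **in $\mathcal F$** that are null for every member of $\mathfrak P$. From now on, "adapted" and "predictable" refer to
$$\mathcal G_t=\bigcap_{u>t}(\mathcal F_{u\wedge1}\vee\mathcal N)\subset\mathcal F .$$
No completion is involved, so adapted processes are Borel when $\mathcal F$ is a Borel $\sigma$-field. "Quasi-surely" (q.s.) means almost surely under every member of the family.

Say that $\Omega^i$ is *of Brownian type* if it carries a finite-dimensional continuous martingale $S^i$ such that every bounded Borel $f$ equals $Ef+(H\cdot S^i)_1$ a.s., with $H\cdot S^i$ a martingale. Examples are Brownian motion and fractional Brownian motion with their natural filtrations.

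**Theorem 2 (Borel optimizers).** *Suppose $\Omega^i$ is of Brownian type for $i\in I$, and put $S=(S^i)_{i\in I}$. The marginals in $J$ are arbitrary. Let $\xi:\Omega\to[0,\infty)$ be Borel with $V(\xi)<\infty$. Then there are $x\ge0$, Borel $g^j\ge0$, a predictable $H$, and a Borel, continuous, adapted process $M$ such that $M=H\cdot S$ under every $\pi\in\Pi$, $x+Eg=V(\xi)$, and*
$$x+g+M_1\ge\xi,\qquad x+g+M_t\ge0\quad(0\le t\le1)$$
*at every point of $\Omega$.*

*If $\xi\le\sum_{i\in I}\ell^i$ with $\ell^i\in L^1(P^i)$, then $M$ can be chosen to be a martingale under every $\pi\in\Pi$. The optimal couplings are then exactly the $\pi\in\Pi$ concentrated on the Borel set $\{x+g+M_1=\xi\}$.*

A *universal version* of a family of processes $(Y^P)_{P\in\mathfrak P}$ is one adapted càdlàg process that is $P$-indistinguishable from $Y^P$ for every $P$.

**Theorem 3 (universal stochastic integrals in ZFC).** *Let $\mathfrak P$ be any family of probabilities on any filtered measurable space. Let $X$ be an adapted càdlàg $\mathbb R^d$-valued process and let $H$ be predictable. Suppose that, under every $P\in\mathfrak P$, $X$ is a semimartingale and $H$ is $X$-integrable. If $X$ is continuous, then $H\cdot X$ has a universal version.*

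*The same holds with jumps under the following condition. There is an adapted càdlàg increasing $A$ with $\int_0^1|H|^2dA<\infty$ q.s., such that for each $P$ the jump compensator $\nu^P$ of $X$ satisfies*
$$\int(|z|^2\wedge1)\,\nu^P(dt,dz)\le L^P\,dA_t\tag{2}$$
*for some finite random variable $L^P$.*

The following special case already appears to be new.

**Corollary 4.** *There is a Borel map $\mathcal I:L^2[0,1]\times C[0,1]\to C[0,1]$ such that $\mathcal I(H,W)=\int_0^\cdot H\,dW$ a.s., on every filtered probability space, for every Brownian motion $W$ and every progressive $H$ with $\int_0^1H^2dt<\infty$ a.s.*

The applications that motivated [N12], second-order BSDEs and non-dominated optional decomposition, have continuous integrators. Theorem 3 removes the continuum hypothesis from the aggregation of their integrals.

Two questions are left open. For jumps, [N12] requires only absolute continuity where (2) requires a pathwise bounded density, and I do not know whether (2) can be dropped in ZFC. I also do not know whether Theorem 1(b) holds in ZFC for all filtrations.

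## 2. Universal stochastic integrals

We use two known facts. First, the quadratic covariation $[X]$ has a universal version [Bi, Ka]. Second, every locally square-integrable martingale $D$ with $D_0=0$ satisfies [BJY, DZ]
$$P\big(\exists t:\ |D_t|\ge y,\ [D]_t+\langle D\rangle_t\le v\big)\le2e^{-y^2/2v}.\tag{3}$$

**Lemma 5.** *For each $P\in\mathfrak P$, let $Y^P$ be a real semimartingale. Suppose there is one adapted càdlàg increasing process $Q$, with $Q_0=0$, having the following property. For each $P$ we can write $Y^P=M+B$, where $M$ is a locally square-integrable martingale, $B$ has finite variation, and*
$$d[M]+d\langle M\rangle\le L\,dQ$$
*for a finite random variable $L$. Here $M$, $B$ and $L$ may depend on $P$.*

*Let $\theta^n$ be uniformly bounded predictable processes converging pointwise to $\theta$. If every $\theta^n\cdot Y$ has a universal version, then so does $\theta\cdot Y$.*

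The integrals $\theta^n\cdot Y$ need not converge almost surely. We modify them so that all indices whose accumulated error has the same order of magnitude use the same integrand. Then only one martingale per order of magnitude has to be controlled.

*Proof.* Normalize so that $|\theta^n-\theta|\le1$. For $a=0,1,2,\dots$, put
$$r_a=\sup_{n\ge a}|\theta^n-\theta|^2,\qquad q_a(t)=2^{-a}+\int_{(0,t]}r_a\,dQ .$$
The functions $q_a$ decrease in $a$. By dominated convergence, $q_a(1)\to0$ on every path. For $t\in(0,1]$ and $j\ge1$, define
$$c_j(t)=\max\{a:q_a(t-)>2^{-j}\},$$
$$j_a(t)=\min\{j\ge1:q_a(t-)>2^{-j}\},\qquad n_a(t)=c_{j_a(t)}(t).$$
These are adapted left-continuous step processes with finitely many steps on each path, and $n_a\ge a$.

Write $\theta^{n_a}$ for the process $t\mapsto\theta_t^{n_a(t)}$. On each path, $\theta^{n_a}\cdot Y$ is a finite sum of increments of the processes $\theta^n\cdot Y$. It therefore has a universal version $R^a$.

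We show that $R^a\to\theta\cdot Y$ uniformly on $[0,1]$, $P$-a.s., for every $P$. This proves the lemma: the set where $R^a$ does not converge uniformly is then measurable and polar, and we define the limit to be zero there.

Fix $P$. The finite variation part of the error is at most $\int\sqrt{r_a}\,|dB|$, which tends to zero. For the martingale part, put
$$D^j=(\theta-\theta^{c_j})\cdot M,\qquad K^j=[D^j]+\langle D^j\rangle .$$

*Step 1: a modulus of continuity.* We claim that almost surely there is $j_0$ such that, for all $j\ge j_0$ and $s\le t$,
$$K^j_t-K^j_s\le j2^{-j}\quad\Longrightarrow\quad|D^j_t-D^j_s|\le2^{-j/4}.\tag{4}$$

Let $v=j2^{-j}$ and $\tau_k=\inf\{t:K^j_t\ge kv\}$ for $0\le k\le2^j$. Apply (3) after each $\tau_k$. Outside an event of probability at most
$$2(2^j+1)\exp\big(-2^{j/2}/(16j)\big),$$
we have $|D^j_t-D^j_{\tau_k}|\le\frac12 2^{-j/4}$ whenever $t\ge\tau_k$ and $K^j_t-K^j_{\tau_k}\le2v$. These probabilities are summable, so by Borel–Cantelli this holds for all large $j$.

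For large $j$ we also have $K^j_1\le LQ_1\le j=2^jv$. Given $s,t$ as in (4), choose $k\le 2^j$ with $kv\le K^j_s<(k+1)v$. Then $\tau_k\le s$ and $K^j_t-K^j_{\tau_k}\le2v$. Comparing both $D^j_s$ and $D^j_t$ with $D^j_{\tau_k}$ proves (4).

*Step 2: summing over the levels.* Fix such a path and enlarge $j_0$ so that $j_0\ge1\vee2L$. Take $a$ with $\varepsilon_a:=q_a(1)\le2^{-j_0}$. Every value $j$ of $j_a$ satisfies $2^{-j}<\varepsilon_a$, and hence $j>j_0$.

The set $\{t:j_a(t)=j\}$ is an interval $(u,w]$. On this interval:

- the error $(\theta-\theta^{n_a})\cdot M$ has the same increments as $D^j$;
- $q_a(t-)\le2^{1-j}$;
- $c_j\ge a$, so $dK^j\le L\,dq_a$.

For $u\le t<w$ it follows that $K^j_t-K^j_u\le L2^{1-j}\le j2^{-j}$. By (4), $|D^j_t-D^j_u|\le2^{-j/4}$.

At the right endpoint, $|\Delta D^j_w|^2\le Lq_a(w)$. If $w<1$, then $q_a(w)\le2^{1-j'}$, where $j'$ is the next value of $j_a$. If $w=1$, then $q_a(w)=\varepsilon_a$. Adding over the intervals gives
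$$\sup_t\big|((\theta-\theta^{n_a})\cdot M)_t\big|\le\sqrt{L\varepsilon_a}+\sum_{j:\,2^{-j}<\varepsilon_a}\Big(2^{-j/4}+\sqrt{L2^{1-j}}\Big).$$
The right side tends to zero as $a\to\infty$. ∎

**Proof of Theorem 3.** For continuous $X$ take $A=0$. We first check that $Y=H\cdot X$ satisfies the hypothesis of Lemma 5 with the pathwise Stieltjes integral
$$Q=\int H^\top d[X]\,H+\int|H|^2dA .$$
This is finite q.s., and we set it to zero on the exceptional polar set.

Under $P$, write the canonical decomposition
$$X=X_0+X^c+X^d+B'+\sum\Delta X\,1_{\{|\Delta X|>1\}},$$
where $X^d$ is the compensated sum of the jumps of size at most one and $B'$ is predictable of finite variation. By (2), $H\cdot X^d$ is a locally square-integrable martingale with $d\langle H\cdot X^d\rangle\le L^P|H|^2dA$. The characterization of integrability in [JS, III.6.30] then shows that $H\cdot X^c$ exists and that $H\cdot B'$ has finite variation.

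Put $M=H\cdot X^c+H\cdot X^d$. We have $\Delta X^d=\Delta X1_{\{|\Delta X|\le1\}}-\Delta B'$, and $|\Delta B'|^2\le L^P\Delta A$ by (2) and Cauchy–Schwarz. Therefore
$$d[M]+d\langle M\rangle\le2H^\top d[X]H+3L^P|H|^2dA,$$
as required.

This applies in particular to constant $H$, so each coordinate $X^k$ satisfies the hypothesis of Lemma 5. The bounded predictable $\theta$ for which $\theta\cdot X^k$ has a universal version form a vector space containing the elementary integrands. By Lemma 5 it is closed under bounded pointwise limits. By the monotone class theorem it contains all bounded predictable processes.

Thus $1_{\{|H|\le n\}}\cdot(H\cdot X)=(H1_{\{|H|\le n\}})\cdot X$ has a universal version for each $n$. One more application of Lemma 5, with $Y=H\cdot X$ and $\theta=1$, finishes the proof. ∎

**Proof of Corollary 4.** On $L^2\times C$, use the filtration generated by $(\int_0^th,\,w_t)$. Let $\mathfrak P$ consist of all laws under which $w$ is a Brownian motion in this filtration. The process $\limsup_n n\int_{(t-1/n)^+}^th$, set to zero where it is infinite, is predictable and equals $h_t$ for a.e. $t$. Let $\mathcal I$ be the universal version of its integral against $w$, set to zero on the polar set where it is discontinuous.

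The law of any pair $(H,W)$ as in the statement belongs to $\mathfrak P$. Itô integrals are preserved under pullback by $(H,W)$, because they are limits in probability of elementary integrals. ∎

## 3. An estimate independent of the number of periods

A *finite model* consists of strictly positive laws $\mu^r$ on finite path spaces $E^r=E^r_1\times\dots\times E^r_T$. Write $z_{<k}$ for the joint history of all coordinates before time $k$. Let $\mathcal R$ be the set of laws on $\prod_rE^r$ under which, for each $i\in I$ and each $k$, the conditional law of $z^i_k$ given $z_{<k}$ is $\mu^i(\cdot\mid z^i_{<k})$. The coordinates in $J$ are unconstrained in $\mathcal R$.

A *finite potential* is a function $x+g+M$, where
$$M=\sum_k\sum_{i\in I}f^i_k(z_{<k},z^i_k)$$
and each $f_k^i$ has mean zero under $\mu^i(\cdot\mid z^i_{<k})$. Let $v$ be the maximum of $E_\rho\xi$ over those $\rho\in\mathcal R$ that have marginals $\mu^j$ for $j\in J$. By linear programming duality, $v$ is the least price of a finite potential above $\xi$.

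**Lemma 6.** *Let $0\le\xi\le\sum_{i\in I}\ell^i(z^i)$ with $\ell^i\ge0$, and put $\Lambda=\sum_i\|\ell^i\|_{L^p(\mu^i)}$. There is a finite potential above $\xi$, of price $v$, such that $x\ge0$ and*
$$|f^i_k|\le\|\xi\|_\infty,\qquad0\le g^j\le T\|\xi\|_\infty,\tag{5}$$
$$\|g^j\|_{L^p(\mu^j)}\le p\Lambda,\qquad\|M\|_{L^p(\rho)}\le C(N,p)\big(\Lambda+\|g\|_{L^p(\rho)}\big)\quad\text{for all }\rho\in\mathcal R.\tag{6}$$

*Proof.* We use the Garsia–Neveu inequality. If $0=A_0\le\dots\le A_T$ is adapted, $Z\ge0$, and
$$E[A_T-A_{k-1}\mid z_{\le k}]\le E[Z\mid z_{\le k}]\quad\text{for all }k,$$
then $\|A_T\|_p\le p\|Z\|_p$. Indeed, stopping when $A$ first exceeds $\lambda$ gives $E(A_T-\lambda)^+\le E[Z;A_T>\lambda]$. Integrate against $\lambda^{p-2}d\lambda$ and apply Hölder's inequality.

*Step 1: the functions $g^j$.* Take an optimal law $\rho^*$ and an optimal potential $s=x^*+g+M^*$, normalized by $\min g^j=0$. Then $s=\xi$ $\rho^*$-a.s. Let $m^j_k$ be the minimum of $g^j$ over the paths that agree with $z^j$ up to time $k$. It increases from $m_0^j=0$ to $m_T^j=g^j$.

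Fix $j$ and $k$. Obtain $z'$ from $z$ by replacing $z^j$ with a path attaining $m^j_{k-1}$, chosen as a function of $z^j_{<k}$. Since $s(z')\ge0$, we have $\rho^*$-a.s.
$$\xi(z)\ge s(z)-s(z')=g^j-m^j_{k-1}+M^*(z)-M^*(z').$$
The terms of $M^*$ up to time $k$ cancel. For $l>k$, the history $z'_{<l}$ is a function of $z_{<l}$, so the later terms have conditional mean zero. Hence
$$E_{\rho^*}[g^j-m^j_{k-1}\mid z_{\le k}]\le E_{\rho^*}[\xi\mid z_{\le k}].$$
The Garsia–Neveu inequality gives $\|g^j\|_p\le p\Lambda$. We also get $m^j_k-m^j_{k-1}\le\|\xi\|_\infty$ on every path, because $\mu^j$ is strictly positive. So $g^j\le T\|\xi\|_\infty$.

*Step 2: a new martingale part.* Put
$$m_k=\sum_jm^j_k,\qquad L^i_k=E_{\mu^i}[\ell^i\mid z^i_{\le k}],\qquad L_k=\sum_iL^i_k .$$
Starting from $W_T=\xi$, we construct functions $W_k(z_{\le k})$ with $0\le W_k\le L_k\wedge\|\xi\|_\infty$.

Fix $z_{<k}$ and define a function of $(z^i_k)_{i\in I}$ by
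$$w=\max_{(z^j_k)_{j\in J}}\,\big(W_k-m_k+m_{k-1}\big).$$
Some choice leaves $m$ unchanged, so $0\le w\le L_k\wedge\|\xi\|_\infty$. Let $\gamma$ maximize $\int w\,d\gamma$ among the couplings of the transition laws $\mu^i(\cdot\mid z^i_{<k})$, $i\in I$, and put $W_{k-1}=\int w\,d\gamma$. This satisfies the required bounds.

Kantorovich duality gives functions $u^i_k$ of $z^i_k$ with $\sum_iu^i_k\ge w$, and equality $\gamma$-a.s. Since $\sum_i\min u^i_k\ge0$, we can shift constants so that every $u^i_k\ge0$. Then
$$0\le u^i_k\le L_k\wedge\|\xi\|_\infty\qquad\gamma\text{-a.s.}\tag{7}$$
Let $f^i_k$ be $u^i_k$ minus its conditional mean. The transition laws have full support, so (5) holds. The process
$$K_k=\sum_{l\le k}\Big(\sum_iu^i_l-W_l+m_l-m_{l-1}\Big)$$
is increasing, and $K_T=W_0+g+M-\xi$. Thus $x+g+M\ge\xi$ with $x=W_0\in[0,\Lambda]$.

The couplings $\gamma$ and the maximizers defining $w$ determine a law $\rho\in\mathcal R$ with $W_0=E_\rho[\xi-g]$. Since $\xi-g\le x^*+M^*$, we get $W_0\le x^*$. So the new potential is optimal.

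*Step 3: the norm of $M$.* Fix any $\rho\in\mathcal R$. We have
$$K_T-K_{k-1}=\sum_iu^i_k+\sum_{l>k}\sum_if^i_l-\xi+g-m_{k-1}.$$
The Garsia–Neveu inequality therefore gives
$$\|K_T\|_p\le p\Big(\sum_i\big\|\max_ku^i_k\big\|_p+\|g\|_p\Big).\tag{8}$$

As in Davis's decomposition, put $\bar L^r_k=\max_{0\le l\le k}L^r_l$ and $\bar L_k=\sum_{r\in I}\bar L^r_k$. By (7), at each history,
$$\big((u^i_k-\bar L_{k-1})^+\big)^p\le N^{p-1}\sum_{r\in I}(\bar L^r_k-\bar L^r_{k-1})^p\qquad\gamma\text{-a.s.}$$
Each term depends on only one of the new coordinates. Its $\gamma$-integral therefore equals its conditional expectation under $\rho$. Summing over $k$ yields
$$E_\rho\sum_k\big((u^i_k-\bar L_{k-1})^+\big)^p\le N^{p-1}\sum_{r\in I}E(\bar L^r_T)^p .$$
Doob's inequality now gives $\|\max_ku^i_k\|_p\le(N+1)\frac p{p-1}\Lambda$. Insert this into (8) and use $M=K_T+\xi-x-g$ to obtain (6). ∎

## 4. Simple costs

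We return to Section 1.1. A function on $\Omega$ is *simple* if it is a finite linear combination of indicators of Borel rectangles.

**Lemma 7.** *The set $\Pi$ is compact in a topology in which $\pi\mapsto E_\pi\xi$ is continuous for every simple $\xi$. For simple $\xi$ and $\varepsilon>0$, there is an elementary potential above $\xi$, of price at most $V(\xi)+\varepsilon$, whose ingredients $f,h^r,g^j$ take finitely many values.*

*Proof.* Choose Polish topologies on the $\Omega^r$. The set $\mathrm{Cpl}$ of all couplings is convex and weakly compact. On this set, $\pi\mapsto E_\pi\prod_rf^r(\omega^r)$ is continuous for bounded Borel $f^r$, as one sees by approximating each $f^r$ in $L^1(P^r)$ by continuous functions with the same bound. A coupling belongs to $\Pi$ exactly when it annihilates $\mathcal M$. So $\Pi$ is compact, and the minimax theorem gives
$$V(\xi)=\inf_{M\in\mathcal M}\ \max_{\pi\in\mathrm{Cpl}}E_\pi(\xi-M).$$

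Take a nearly optimal $M$. By uniform approximation, we may assume that its functions $f$ and $h^r$ take finitely many values. Approximate $\xi-M$ uniformly by a simple function. Finite Kantorovich duality for that function supplies the remaining marginal terms. ∎

**Lemma 8.** *Let $\xi$ be simple with $0\le\xi\le\sum_{i\in I}\ell^i$, where the $\ell^i\ge0$ take finitely many values. Put $\Lambda=\sum_i\|\ell^i\|_p$. The potential in Lemma 7 can be chosen with $x\ge0$, $g^j\ge0$ and*
$$\sum_j\|g^j\|_p+\sup_{\pi\in\Pi}\|M\|_{L^p(\pi)}\le C(N,p)\Lambda+\varepsilon .$$

*Proof.* Let $s_0$ be given by Lemma 7 with $\varepsilon/2$, and let $t_1<\dots<t_{T-1}$ be the times it uses. Let $\mathcal H^r_0$ be trivial, $\mathcal H^r_k=\mathcal F^r_{t_k}$ for $0<k<T$, and $\mathcal H^r_T=\mathcal F^r$.

*A finite model.* For $0<k<T$, let $a^r_k$ list the factors $h^r$ used at time $t_k$. Choose Borel maps $a^r_T$ with finite range such that $\xi$ is a function of $(a^r_T)_r$, and each $\ell^r$ and each function $f$ or $g^r$ on $\Omega^r$ appearing in $s_0$ is a function of $a^r_T$.

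Fix $\delta>0$, put $Z^r_T=a^r_T$, and proceed backwards. Let $\lambda^r_k$ be a conditional law of $Z^r_{k+1}$ given $\mathcal H^r_k$. Approximate it everywhere, within $\delta$ in total variation, by an $\mathcal H^r_k$-measurable, strictly positive probability vector $\kappa^r_k$ taking finitely many values. For $k\ge1$, put $Z^r_k=(a^r_k,\kappa^r_k)$.

Let $E^r_k$ be the range of $Z^r_k$. Let $\mu^r$ be the law of the Markov chain that starts with law $\kappa^r_0$ and moves from state $(a,\kappa)$ according to $\kappa$.

The constants in $O(\delta)$ below may depend on $N,T,\xi,\ell,s_0$, but not on $\delta$ or $\pi$. We record two facts.

1. For $|\varphi|\le1$ on $E^r$, the function $E_{\mu^r}[\varphi\mid z^r_{\le k}]$, evaluated at $Z^r$, is a.s. within $O(\delta)$ of $E[\varphi(Z^r)\mid\mathcal H^r_k]$. This follows by backward induction. In particular, the law of $Z^r$ is within $O(\delta)$ of $\mu^r$ in total variation.

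2. For $\pi\in\Pi$, the law of $Z$ is within $O(\delta)$ of some $\rho\in\mathcal R$. Indeed, by (1), for $i\in I$ the conditional law of $Z^i_{k+1}$ given $Z_{\le k}$ is within $\delta$ of $\kappa^i_k$. Gluing with maximal couplings corrects these marginals and changes each joint transition by at most $N\delta$.

*Its value.* Replace the means and conditional expectations in $s_0$ by their counterparts under the $\mu^r$. This gives a finite potential $\sigma$, bounded uniformly in $\delta$, of price at most $V(\xi)+\varepsilon/2+O(\delta)$.

By fact 1, there are sets $\Omega^r_0$ of full measure such that $\sigma\ge\xi-O(\delta)$ on $\prod_rZ^r(\Omega^r_0)$. Each factor of this product has $\mu^r$-measure $1-O(\delta)$. Integrating against an optimal law of the finite model gives
$$v\le V(\xi)+\varepsilon/2+O(\delta).$$

*Back to $\Omega$.* Take the potential of Lemma 6. Use the functions $g^j(Z^j)$ and
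$$M=\sum_{k}\sum_{i\in I}\Big(f^i_k(Z_{<k},Z^i_k)-\int f^i_k(Z_{<k},\cdot)\,d\lambda^i_{k-1}\Big).$$
Summing over the finitely many values of $Z_{<k}$ shows that $M\in\mathcal M$. By (5), $M$ differs everywhere by $O(\delta)$ from the finite martingale term evaluated at $Z$. After increasing $x$ by $O(\delta)$, we obtain an elementary potential above $\xi$ of price $v+O(\delta)$.

Facts 1 and 2, together with the uniform bounds (5), transfer (6) to every $\pi\in\Pi$. The error tends to zero with $\delta$, uniformly in $\pi$. Take $\delta$ small. ∎

## 5. Borel costs: proof of Theorem 1

We use Choquet's capacitability argument, as in [Ke, KP].

**Lemma 9.** *Let $\ell:\Omega\to[0,\infty]$ be such that $\ell\wedge n$ is simple for each $n$. Let $\Phi$ be an increasing $[0,\infty]$-valued functional on the universally measurable functions between $0$ and $\ell$. Suppose that $\Phi$ is continuous along increasing sequences and that $\Phi\le V$ on simple functions. Then $\Phi\le V$ on Borel functions.*

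*Proof.* We may assume that the Borel function $\xi$ is bounded by some $n$. Every Borel set is obtained by the Suslin operation from finite unions of rectangles. Applying this to the rational level sets of $\xi$ gives
$$\xi=\sup_{\sigma\in\mathbb N^{\mathbb N}}\inf_kh_{\sigma|k},$$
with simple functions $0\le h_{\sigma|k}\le\ell\wedge n$.

Let $\xi_{n_1,\dots,n_k}$ be the same supremum restricted to $\sigma_1\le n_1,\dots,\sigma_k\le n_k$. It is upper semianalytic, hence universally measurable. Given $v<\Phi(\xi)$, continuity from below lets us choose $n_1,n_2,\dots$ successively so that $\Phi(\xi_{n_1,\dots,n_k})>v$ for all $k$.

The simple functions
$$\eta_k=\max_{\sigma_1\le n_1,\dots,\sigma_k\le n_k}\ \min_{l\le k}h_{\sigma|l}$$
dominate $\xi_{n_1,\dots,n_k}$, so $V(\eta_k)>v$. They decrease, and their limit is at most $\xi$ by König's lemma. By Lemma 7, the nested nonempty compact sets $\{\pi\in\Pi:E_\pi\eta_k\ge v\}$ have a common point. Hence $V(\xi)\ge v$. ∎

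**Proof of Theorem 1(a).** The case $\Lambda=0$ is trivial. Otherwise, round each $\ell^i$ up to a multiple of $\Lambda/N$. This at most doubles $\Lambda$, and $\ell=\sum_i\ell^i$ now satisfies the assumption of Lemma 9.

Consider the convex set of elementary triples $(x,(g^j),M)$ with $x\ge0$, $g^j\ge0$ and
$$x+\sum_j\|g^j\|_p+\sup_\pi\|M\|_{L^p(\pi)}\le C'\Lambda,$$
where $C'=C'(N,p)$ is sufficiently large. Let $\mathcal K$ be its closure in
$$\mathbb R\times\prod_{j\in J}L^p(P^j)\times\prod_{\pi\in\Pi}L^p(\pi),$$
each factor carrying its weak topology. By Tychonoff's theorem, $\mathcal K$ is compact.

For $0\le\zeta\le\ell$, let $\Phi(\zeta)$ be the infimum of the prices of elements of $\mathcal K$ that dominate $\zeta$ almost surely under every $\pi$. The price is continuous on $\mathcal K$, and domination is a closed condition. By compactness, the infimum is attained when finite, and $\Phi$ is continuous along increasing sequences.

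Lemma 8, applied with $\ell^i\wedge\|\zeta\|_\infty$, gives $\Phi(\zeta)\le V(\zeta)$ for simple $\zeta$. Lemma 9 then gives $\Phi(\xi)\le V(\xi)$. The reverse inequality holds because $E_\pi M^\pi=0$. ∎

**Proof of Theorem 1(b).** A medial limit is a linear functional $\operatorname{med}$ on bounded sequences that lies between $\liminf$ and $\limsup$. Applied pointwise to uniformly bounded universally measurable functions, it preserves universal measurability and commutes with integration [Me].

Let $\mathcal K'\subset\mathcal K$ consist of the triples whose $M$ is represented by one universally measurable function. For a sequence $(x_n,g_n,M_n)$ in $\mathcal K'$, put
$$M=\sup_k\operatorname{med}_n(M_n^+\wedge k)-\sup_k\operatorname{med}_n(M_n^-\wedge k),$$
with $M=0$ where either term is infinite. Define $x$ and $g^j$ in the same way.

By the uniform $L^p$ bound, $E_\pi[\varphi M]=\operatorname{med}_nE_\pi[\varphi M_n]$ for all $\pi$ and all bounded Borel $\varphi$. This extends by density to all $\varphi$ in the dual of $L^p(\pi)$, and the same holds for $g^j$. By Hahn–Banach, $(x,g,M)$ lies in the closed convex hull of every tail of the sequence.

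Consequently, the functional $\Phi$ defined with $\mathcal K'$ in place of $\mathcal K$ is still attained and continuous from below. The proof of (a) applies to it. Finally, redefine $M=\xi$ on the set where the inequality fails, which is null for every $\pi$. ∎

**Proof of Theorem 1(c).** By Fatou's lemma, $E_\pi u\le v$ for all $(v,u)\in\mathcal U$ and $\pi\in\Pi$. The functional $\Phi(\zeta)=\inf\{v:(v,u)\in\mathcal U,\ u\ge\zeta\}$ is attained and continuous from below, since $\mathcal U$ is closed under $\liminf$. Apply Lemma 7, and Lemma 9 with $\ell=\infty$. ∎

## 6. Proof of Theorem 2

We use Nutz's optional decomposition theorem [N15, Theorem 2.4], which is a theorem of ZFC. For continuous integrators it reads as follows.

> Let $\mathfrak P$ be a nonempty set of local martingale measures for a continuous adapted process $S$. Suppose that $\mathfrak P$ contains every local martingale measure equivalent to one of its members. If $Y$ is càdlàg, adapted, and a supermartingale under every member of $\mathfrak P$, then there is a predictable $H$, $S$-integrable under every member, such that $Y-H\cdot S$ is q.s. nonincreasing.

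By (1), $S$ is a martingale under each $\pi\in\Pi$. Let $\mathfrak P$ consist of all local martingale measures for $S$ that are absolutely continuous with respect to some $\pi\in\Pi$. This family satisfies the hypothesis above and has the same polar sets as $\Pi$. All integrals below are the universal versions given by Theorem 3, chosen with continuous paths.

Call $(x,g,H)$ a *hedge* of $\zeta\ge0$ if $x\ge0$, the $g^j\ge0$ are integrable, $H$ is predictable and $S$-integrable under $\mathfrak P$, and q.s.
$$x+g+H\cdot S\ge0\ \text{ on }[0,1],\qquad x+g+(H\cdot S)_1\ge\zeta .$$
Let $\Phi(\zeta)$ be the infimum of the prices $x+Eg$ of hedges. Under $\pi\in\Pi$, the local martingale $H\cdot S$ has an integrable lower bound, so it is a supermartingale. Hence $\Phi\ge V$.

*Step 1: $\Phi\le V$ on simple functions.* Take a potential $x+g+M$ from Lemma 8. The representation property gives a predictable $H$ with $(H\cdot S)_t=E_\pi[M\mid\mathcal G_t]$ and $(H\cdot S)_1=M$ a.s., for every $\pi$. It remains to check the lower bound at intermediate times.

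Write $M=\sum_kb_kM_k$, where $M_k$ is a generator of $\mathcal M$ depending only on the coordinates in $I$, and $b_k$ is the product of the factors $h^j$, $j\in J$. The vector $(g,(b_k))$ takes finitely many values. For each such value $(\gamma,(\beta_k))$, we have $x+\gamma+\sum_k\beta_kM_k\ge0$ everywhere. Taking conditional expectations and substituting back gives
$$x+g+\sum_kb_kE_\pi[M_k\mid\mathcal G_t]\ge0 .$$
The sum equals $E_\pi[M\mid\mathcal G_t]$. Indeed, before the time attached to $M_k$, both $M_k$ and $b_kM_k$ have conditional mean zero, and from that time on $b_k$ is known.

*Step 2: increasing limits.* Let $\zeta_n\uparrow\zeta$, and let $(x_n,g_n,H_n)$ be hedges of $\zeta_n$ whose prices tend to $v<\infty$. We construct a hedge of $\zeta$ of price at most $v$.

Convex combinations of hedges with indices at least $n$ are hedges of $\zeta_n$. By Komlós's lemma, we may therefore assume that $x_n\to x$ and $g_n^j\to g^j$ $P^j$-a.s. Fatou's lemma gives $x+Eg\le v$.

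For an integer $\lambda\ge1$, let $X^{n,\lambda}$ be $x_n+H_n\cdot S$ stopped when it first reaches $-\lambda$. This is a supermartingale under all of $\mathfrak P$. By Fatou's lemma, so is $\liminf_nX^{n,\lambda}_t$ along rational $t$. Take right limits for $t<1$; these define a càdlàg path outside a Borel polar set. We obtain an adapted càdlàg supermartingale $Y^\lambda$, and $Y_0^\lambda\le x$ because $(\mathcal G_t)$ is right-continuous.

Optional decomposition gives $H^\lambda$ such that $Y^\lambda-H^\lambda\cdot S$ is nonincreasing. In particular,
$$x+H^\lambda\cdot S\ge Y^\lambda .$$

On $\{g<\lambda\}$, q.s., we have $x_n+H_n\cdot S\ge-g_n>-\lambda$ for large $n$, so no stopping occurs. On this event, therefore,
$$Y^\mu=Y^\lambda\ \ (\mu\ge\lambda),\qquad Y^\lambda\ge-g,\qquad Y^\lambda_1\ge\zeta-g .$$
It follows that the continuous local martingale $(H^\mu-H^\lambda)\cdot S$ has finite variation on this event. Its quadratic variation is zero there, so it vanishes there.

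Define $\tau_0=0$ and
$$\tau_\lambda=1\wedge\inf\{t:(H^\mu\cdot S)_t\ne(H^\lambda\cdot S)_t\text{ for some }\mu>\lambda\}.$$
These stopping times increase, and $\tau_\lambda=1$ q.s. on $\{g<\lambda\}$. Put
$$H=\sum_{\lambda\ge1}H^\lambda1_{(\tau_{\lambda-1},\tau_\lambda]} .$$
Then $H\cdot S=H^\lambda\cdot S$ on $[0,\tau_\lambda]$. Since $g<\infty$ q.s., $(x,g,H)$ is a hedge of $\zeta$.

*Step 3: conclusion.* Step 2 shows that $\Phi$ is continuous from below. Applied to a constant sequence, it shows that $\Phi$ is attained when finite. By Step 1 and Lemma 9 with $\ell=\infty$, the function $\xi$ has a hedge of price $V(\xi)$.

Suppose in addition that $\xi\le\ell=\sum_{i\in I}\ell^i$ with integrable $\ell^i$. The representation property extends to $L^1$ by truncation, so there is an $H^\ell$ with
$$L_t:=E\ell+(H^\ell\cdot S)_t=E_\pi[\ell\mid\mathcal G_t]\ge0\qquad\text{for all }\pi\in\Pi.$$
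We have $x\le V(\xi)\le L_0$. Switch from $H$ to $H^\ell$ when $x+H\cdot S$ first reaches $L$. The result is still a hedge of $\xi$, and now $-g\le x+H\cdot S\le L$. Thus $H\cdot S$ is of class (D), and hence a martingale, under every $\pi\in\Pi$.

In either case, let $M$ be the universal version of $H\cdot S$. The set where one of the two asserted inequalities fails is Borel and polar. Redefine $M_t=t\xi$ on that set. Both inequalities then hold everywhere.

In the martingale case,
$$V(\xi)-E_\pi\xi=E_\pi[x+g+M_1-\xi]$$
for every $\pi\in\Pi$. The integrand is nonnegative, which gives the optimality criterion. ∎
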